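\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On the integrable boundary conditions of classical sigma models}
\author{Claude}
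\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which local boundary conditions of a classical sigma model on a compact irreducible symmetric space admit a reflection matrix. No ansatz is made for the dependence of this matrix on the fields or on the spectral parameter. It exists if and only if the boundary is a D-brane on which two first order equations can be solved. These equations express the conservation of the first two charges of a twisted Yangian. The residual symmetry is always the fixed algebra of an involution. We list all solutions without flux for every such target, and all solutions with arbitrary flux for the $O(N)$ model. The second list contains new inhomogeneous families with $\so(2)\oplus\so(N-2)$ symmetry.
\end{abstract}

\noindent{\it Keywords\/}: sigma model, integrable boundary, dynamical reflection matrix, classification

\section{Introduction}

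A field theory with a Lax pair has a conserved double row monodromy matrix on the half-line when its boundary condition can be encoded in a reflection matrix \cite{Sk}. The sigma models on symmetric spaces, which include the $O(N)$ and principal chiral models, have a Lax pair \cite{EF}. In this paper we find out which of their boundary conditions have a reflection matrix. For the $O(N)$ model the question goes back to \cite{CS}, and the classification is posed as a problem in \cite{ABGKP}.

Constant reflection matrices are well understood. They belong to involutions and describe totally geodesic submanifolds \cite{MS,MY,MV,DO}. Field dependent ones have been found case by case: in the $O(3)$ model \cite{CS}, in the $O(2n)$ and principal chiral models \cite{G18}, for the D3--D5 system \cite{LZ}, and recently for branes in $AdS_3\times S^3$ \cite{CD,BS}. These constructions begin with an ansatz or with a given brane, so they cannot show that a list is complete. More is known for the quantum boundary Yang-Baxter equation. It was proved in \cite{G19} that the residual symmetry of a rational K-matrix with invertible leading term is the fixed algebra of an involution.

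We consider all compact irreducible symmetric targets. We allow nonlinear boundary conditions and reflection matrices which depend on the field and its derivatives. The main result, Theorem \ref{thm:crit}, is a necessary and sufficient condition for integrability in which the spectral parameter no longer appears. We then obtain explicit classifications for all targets in the absence of flux (Theorem \ref{thm:noflux}) and for the $O(N)$ model without restriction (Theorem \ref{thm:ON}). Among the solutions for the $O(N)$ model is
\[
\phi_x=\frac{M\phi_t-(\phi\cdot M\phi_t)\,\phi}{\sqrt{|M\phi|^2+\gamma}},
\]
where $M$ is an antisymmetric matrix of rank two, or any antisymmetric matrix if $N=4$. Unless $M^2$ is scalar, this boundary condition appears to be new. We also show that the version without the square root, studied in \cite{ABGKP,G18}, is integrable only for scalar $M^2$.

Section 2 fixes the notations and the meaning of integrability. Section 3 treats general symmetric spaces, and section 4 the $O(N)$ model.

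\section{Notations}

Let $\M$ be a simply connected compact irreducible symmetric space. Let $\g$ be the Lie algebra of its isometry group, with an inner product $\la\cdot,\cdot\ra$ proportional to the Killing form. Each point $p$ defines an involution $s=s_p$ of $\g$, with $+1$ and $-1$ eigenspaces $\kk_p$ and $\m_p$. Subscripts denote components. We identify $T_p\M$ with $\m_p$, so that the Killing vector field of $X\in\g$ is $X_\m$. The space $\m_p$ generates $\g$, and the only $s_p$-invariant ideals of $\g_\C$ are $0$ and $\g_\C$. If $d_v$ is the derivative in the direction $v\in\m_p$, then
\begin{equation}
d_vs=2\,\ad_v\,s,\qquad \nabla_vX=d_vX-[v,X],\label{eq:ds}
\end{equation}
where $\nabla$ restricts to the Levi-Civita connection on vector fields. A bracket of $\g$-valued functions is always the pointwise bracket of $\g$. The identity counts as an involution.

The field $\phi(t,x)\in\M$ lives on $x\le0$, and $\phi_t,\phi_x\in\m_\phi\subset\g$. For a pair $e=(v,\xi)\in\m_p\oplus\m_p$ let
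\begin{equation}
L_e(\lambda)=\frac{2(v+\lambda\xi)}{1-\lambda^2}=\frac{v+\xi}{1-\lambda}+\frac{v-\xi}{1+\lambda},\qquad\text{so that}\qquad L_e(1/\lambda)=2v-L_e(\lambda).\label{eq:L}
\end{equation}
The equation of motion $\nabla_t\phi_t=\nabla_x\phi_x$ is the compatibility condition of $\partial_t\Psi=L_{(\phi_t,\phi_x)}\Psi$ and $\partial_x\Psi=L_{(\phi_x,\phi_t)}\Psi$.

\begin{defn}
A \emph{local boundary condition} consists of a connected embedded submanifold $\Sigma\subseteq\M$, not necessarily closed, and a smooth map $B$ with $B(p,v,n)\in T_p\Sigma$. Here $v\in T_p\Sigma$, and $n$ lies in the normal space $\nu_p$. At $x=0$ we impose
\[
\phi\in\Sigma,\qquad\phi_x=n+B(\phi,\phi_t,n),
\]
where the normal component $n$ is free. We write $F=\partial B/\partial v|_{v=n=0}$ and assume that $1-F$ is invertible. The boundary condition is a \emph{D-brane} if $B=Fv$, the map $F$ is antisymmetric, and the \emph{flux} $\omega(v,w)=\la Fv,w\ra$ is a closed two-form.
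\end{defn}

The assumption on $1-F$ says that, to first order, the incident wave $\phi_t-\phi_x$ determines the reflected one. It holds for every boundary Lagrangian made of a gauge field and a potential.

\begin{defn}\label{def:int}
A local boundary condition is \emph{integrable} if there are faithful finite dimensional representations $\pi_1,\pi_2$ of $\g$ with the following property. For all but countably many $\lambda\in\C$ there is an invertible matrix $K(\lambda)$, depending smoothly on the boundary values of $\phi$ and finitely many of its derivatives, such that the equation of motion and the boundary condition imply
\begin{equation}
\partial_tK=\pi_1(L_e(\lambda))\,K-K\,\pi_2(L_e(-\lambda)),\qquad e=(\phi_t,\phi_x).\label{eq:K}
\end{equation}
We call $K$ a \emph{reflection matrix}.
\end{defn}

This is the boundary flatness condition of \cite{ABGKP,G18,LZ}. It makes $\pi_1(\Psi(\lambda))^{-1}K\pi_2(\Psi(-\lambda))$ constant at $x=0$. No regularity in $\lambda$ is assumed. For the principal chiral model, faithfulness means that both the left and the right current are kept; their reflection matrices determine each other through $\lambda\to1/\lambda$ \cite{G18}.

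\section{Reflection matrices for general symmetric spaces}

\subsection{Reduction to a rational automorphism}

Let $\Gamma_p$ be the set of allowed pairs $(v,n+B(p,v,n))$. Its tangent space at $v=n=0$ is
\[
\Lambda_p=\{(v,\,n+Fv+F^\perp n)\},\qquad F^\perp=\partial B/\partial n|_{v=n=0}.
\]
These spaces form a vector bundle over $\Sigma$, and $(v,\xi)\mapsto v-\xi$ is an isomorphism $\Lambda_p\to\m_p$. For local sections $e=(v,\xi)$ and $e_i=(v_i,\xi_i)$ of $\Lambda$ we define
\begin{align}
\D_eX&=d_vX-[L_e,X],\nonumber\\
C_{ij}&=d_{v_i}L_{e_j}-d_{v_j}L_{e_i}-[L_{e_i},L_{e_j}]-L_{e_{ij}}.\label{eq:C}
\end{align}
Here $e_{ij}=(v_{ij},\xi_{ij})$ is any section with $v_{ij}=\nabla_{v_i}v_j-\nabla_{v_j}v_i$. Thus $[\D_{e_i},\D_{e_j}]-\D_{e_{ij}}=-\ad_{C_{ij}}$.

We call a function $X(p,\lambda)$ \emph{symmetric} if $X(1/\lambda)=sX(\lambda)$. By \eqref{eq:ds} and \eqref{eq:L}, the map $X(\lambda)\mapsto sX(1/\lambda)$ commutes with every $\D_e$. Since $\g$ has no center, the functions $C_{ij}$, and the functions $L_e$ with $v=0$, are symmetric. Let $\mathcal H$ consist of these functions and of all their repeated $\D_e$-derivatives. Every element of $\mathcal H$ is symmetric, and is a polynomial in $\lambda$ with smooth real coefficients divided by a power of $1-\lambda^2$.

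\begin{lem}\label{lem:hol}
On a dense open subset $\Sigma_0\subseteq\Sigma$, the values of the elements of $\mathcal H$ span $\g\otimes\C(\lambda)$ over $\C(\lambda)$.
\end{lem}

\begin{proof}
The dimension $j$ of the span is lower semicontinuous, so it is locally constant on a dense open set $\Sigma_0$. It is positive, because the coefficient of $(1+\lambda)^{-2}$ in $C_{12}$ is $-[v_1-\xi_1,v_2-\xi_2]$ and $[\m_p,\m_p]\neq0$.

Near a point of $\Sigma_0$ choose a basis $X_1,\dots,X_j\in\mathcal H$ of the span, and expand
\[
W=X_1\wedge\dots\wedge X_j=(1+\lambda)^kw(p)+\mathcal O\big((1+\lambda)^{k+1}\big)
\]
with $w$ not identically zero. Take $p$ with $w(p)\ne0$. Being a limit of decomposable vectors, $w(p)$ represents a $j$-dimensional subspace $I\subseteq\g_\C$. Now $\D_eW$ is a $\C(\lambda)$-multiple of $W$. Its term of order $(1+\lambda)^{k-1}$ shows that $\ad_{v-\xi}\,w(p)$ is proportional to $w(p)$. Hence $I$ is invariant under $\m_p$, so it is an ideal. Since $W$ is symmetric, $sw=(-1)^kw$. Therefore $I$ is $s$-invariant and $I=\g_\C$.
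\end{proof}

\begin{prop}\label{prop:kappa}
A reflection matrix depends only on $\lambda$ and on the point $p=\phi(t,0)$. For generic $\lambda$ it satisfies
\begin{equation}
K\pi_2(Y)K^{-1}=\pi_1(\kappa Y),\qquad Y\in\g,\label{eq:AdK}
\end{equation}
where $\kappa(p,\lambda)\in\mathrm{Aut}(\g_\C)$ is smooth in $p$ and rational in $\lambda$. On $\R\cup\{\infty\}$ the function $\kappa$ is regular with values in $\mathrm{Aut}(\g)$. It obeys
\begin{equation}
\kappa(\lambda)\kappa(-\lambda)=1,\qquad\kappa(1/\lambda)=s\kappa(\lambda)s,\label{eq:sym}
\end{equation}
and for every $e=(v,\xi)$ in the linear span of $\Gamma_p$,
\begin{equation}
d_v\kappa\,\kappa^{-1}=\ad\big(L_e(\lambda)-\kappa L_e(-\lambda)\big).\label{eq:kappa}
\end{equation}
On any open subset of $\Sigma$, it is the only rational automorphism-valued solution of \eqref{eq:kappa}.
\end{prop}

\begin{proof}
Modulo the equation of motion and the boundary condition, the independent boundary variables are $p$, the pair $(\phi_t,n)$, and the time derivatives of this pair. Suppose that $K$ depends on the $k$-th derivative of the pair, $k\geq0$, and on no higher one. Then the left side of \eqref{eq:K} contains the $(k+1)$-th derivative and the right side does not. So $K$ depends only on $p$. Equation \eqref{eq:K}, with $\partial_t=d_v$, is now linear in $e$. It therefore holds on the span of $\Gamma_p$, which contains $\Lambda_p$.

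Thus $K$ is annihilated by the operators $K\mapsto d_vK-\pi_1(L_e(\lambda))K+K\pi_2(L_e(-\lambda))$ and by their commutators. This gives
\begin{equation}
\pi_1(X(\lambda))K=K\pi_2(X(-\lambda)),\qquad X\in\mathcal H.\label{eq:int}
\end{equation}
For $p\in\Sigma_0$ choose a basis $X_i\in\mathcal H$ by Lemma \ref{lem:hol}, and define $\kappa$ by $\kappa(\lambda)X_i(-\lambda)=X_i(\lambda)$. It is rational, it is real for real $\lambda$, and it satisfies \eqref{eq:sym}. By \eqref{eq:int} it satisfies \eqref{eq:AdK}, so it is an automorphism. Real automorphisms are orthogonal, so $\kappa$ has no pole on $\R\cup\{\infty\}$.

Fix $p_0\in\Sigma_0$ and join it to any $p\in\Sigma$ by a path with velocity $v$. Let $g(\lambda)$ be the path-ordered exponential of $L_{(v,Fv)}$, which is holomorphic for $\lambda\ne\pm1$. Integrating \eqref{eq:K}, we get
\begin{equation}
K(p)=\pi_1(g(\lambda))\,K(p_0)\,\pi_2(g(-\lambda))^{-1}.\label{eq:transport}
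\end{equation}
So \eqref{eq:AdK} holds at $p$ with $\kappa(p)=\Ad_{g(\lambda)}\kappa(p_0)\Ad_{g(-\lambda)}^{-1}$. By \eqref{eq:AdK} this is independent of the path and agrees with the previous definition on $\Sigma_0$. Let $Q(\lambda)$ be the least common denominator of $\kappa(p_0)$; it has no real zeros. For $p\in\Sigma_0$ the function $Q\kappa(p)$ is a polynomial of degree at most $\deg Q$. By continuity this holds for all $p$, and the coefficients are smooth by interpolation. The other properties extend by continuity as well.

Equation \eqref{eq:kappa} is the derivative of \eqref{eq:AdK}. Any automorphism-valued solution of it satisfies \eqref{eq:int} with $\pi_1=\pi_2=\ad$, hence maps $X_i(-\lambda)$ to $X_i(\lambda)$. This proves uniqueness.
\end{proof}

\begin{rem}\label{rem:local}
The automorphism $\kappa$ is itself a reflection matrix in the adjoint representation. By uniqueness, local solutions agree on overlaps. Integrability can therefore be checked near each point of $\Sigma$ separately.
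\end{rem}

\subsection{The boundary condition and its symmetry}

We now expand \eqref{eq:kappa}, first at $\lambda=1$ and then at $\lambda=\infty$. We need one identity. Suppose that $F$ is antisymmetric and $F^\perp=0$. Then $\Lambda_p$ is its own orthogonal complement for the pairing $\la\xi_1,v_2\ra+\la v_1,\xi_2\ra$ on $\m_p\oplus\m_p$. For sections $e_i=(v_i,Fv_i+n_i)$ put
\[
\Theta_{012}=\la\nabla_{v_0}\xi_1,v_2\ra+\la\nabla_{v_0}v_1,\xi_2\ra
=(\nabla_{v_0}\omega)(v_1,v_2)+\la\mathrm{II}(v_0,v_1),n_2\ra-\la\mathrm{II}(v_0,v_2),n_1\ra,
\]
where $\mathrm{II}$ is the second fundamental form. It follows that
\begin{equation}
\Theta_{012}=-\Theta_{021},\qquad\Theta_{012}+\Theta_{120}+\Theta_{201}=d\omega(v_0,v_1,v_2).\label{eq:Theta}
\end{equation}

\begin{prop}\label{prop:brane}
Every integrable local boundary condition is a D-brane.
\end{prop}

\begin{proof}
Let $R=\kappa(1)$ and $\ad_S=\partial_\lambda\kappa(1)R^{-1}$. By \eqref{eq:sym}, $R$ commutes with $s$ and $S\in\m_p$. Multiply \eqref{eq:kappa} by $1-\lambda^2$. The value at $\lambda=1$ is
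\begin{equation}
R(v-\xi)=v+\xi.\label{eq:R}
\end{equation}
So $(v,\xi)\mapsto v-\xi$ is injective on the span of $\Gamma_p$. This span must then equal $\Lambda_p$, and $B$ is linear. Since $R$ is orthogonal, $\la v,\xi\ra=0$ on $\Lambda_p$. Thus $F^\perp=0$ and $F$ is antisymmetric.

The $\lambda$-derivative at $\lambda=1$ is $d_vR\,R^{-1}=\ad([S,v+\xi]-\xi-R\xi)$. By \eqref{eq:R} we have $\xi+R\xi=Rv-v$, so this reads
\begin{equation}
\nabla_vR\,R^{-1}=\ad\,[S,v+\xi].\label{eq:dR}
\end{equation}
Differentiate $R(v_1-\xi_1)=v_1+\xi_1$ along $v_0$, and take the inner product with $R(v_2-\xi_2)=v_2+\xi_2$. The result is
\begin{equation}
2\Theta_{012}=\big\la[[S,v_0+\xi_0],v_1+\xi_1],v_2+\xi_2\big\ra=\big\la S,[v_0+\xi_0,[v_1+\xi_1,v_2+\xi_2]]\big\ra.\label{eq:ThetaS}
\end{equation}
The Jacobi identity and \eqref{eq:Theta} give $d\omega=0$.
\end{proof}

The \emph{residual symmetry} of a D-brane is the algebra of those $X\in\g$ whose Killing field is tangent to $\Sigma$ and preserves $\omega$. In the next proof an involution is read off from the leading asymptotic term and the symmetry from the following one. This method was used for quantum K-matrices in \cite{G19}, where the leading term is assumed invertible. Here its invertibility follows from Proposition \ref{prop:kappa}.

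\begin{thm}\label{thm:sym}
For an integrable boundary condition, $\alpha=\kappa(\infty)$ is an involution which does not depend on $p$. Let $\g=\h\oplus\f$ be its decomposition into $+1$ and $-1$ eigenspaces. Then the residual symmetry is exactly $\h$. Moreover there are $\h$-equivariant maps $a:\Sigma\to\h$ and $b:\Sigma\to\f$ such that
\begin{equation}
d_va=\xi_\h,\qquad d_vb=v_\f+2[a,\xi_\f]\qquad\text{for all }(v,\xi)\in\Lambda.\label{eq:Y}
\end{equation}
\end{thm}

\begin{proof}
We have $L_e=-2\xi/\lambda-2v/\lambda^2+\mathcal O(\lambda^{-3})$, so $d\alpha=0$. Write
\[
\kappa=\exp\big(-4\,\ad(a/\lambda+b/\lambda^2+\dots)\big)\,\alpha.
\]
The first relation in \eqref{eq:sym} gives $\alpha^2=1$, $a\in\h$ and $b\in\f$. The orders $\lambda^{-1}$ and $\lambda^{-2}$ of \eqref{eq:kappa} are
\[
-4d_va=-4\xi_\h,\qquad-4d_vb+8[a,d_va]=-4v_\f+8[a,\xi_\h-\xi_\f],
\]
which is \eqref{eq:Y}.

Let $X\in\h$. Setting $v=0$ in \eqref{eq:Y} gives $\nu_p\subseteq\f$, so $X_\m$ is tangent to $\Sigma$. Also $\omega(v,X_\m)=d_v\la a,X\ra$. Since $\omega$ is closed, $X$ preserves it. On the other hand, the local flow of any residual symmetry $X$ maps solutions of \eqref{eq:kappa} to solutions. Uniqueness then gives $d_{X_\m}\kappa=[\ad_X,\kappa]$. At $\lambda=\infty$ this says that $X\in\h$. The next orders give the equivariance of $a$ and $b$.
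\end{proof}

\subsection{The integrability criterion}

Equations \eqref{eq:Y} say that the double row monodromy matrix is conserved up to order $\lambda^{-2}$. The corresponding charges are the Noether charges in $\h$ and the first non-local charges in $\f$, with boundary terms $a$ and $b$. They are the classical generators of a twisted Yangian \cite{DMS}. We show that no further condition arises at higher orders.

\begin{thm}\label{thm:crit}
A local boundary condition is integrable if and only if it is a D-brane and there are an involution $\alpha$ of $\g$ and smooth maps $a:\Sigma\to\h$, $b:\Sigma\to\f$ which satisfy \eqref{eq:Y}.
\end{thm}

\begin{proof}
Necessity has been shown. For the converse we construct a frame of $\g$ in which all the operators $\D_e$ have matrices even in $\lambda$.

\emph{Step 1: the frame.} For $v=0$, equations \eqref{eq:Y} give $\nu_p\subseteq\f$ and $[a,\nu_p]=0$. Take constant $X\in\h$ and $Y\in\f$, and put $U=X-2[a,Y]$. Then $U$ is orthogonal to $\nu_p$, so $e_0=(v_0,\xi_0)=(U_\m,FU_\m)$ is a section of $\Lambda$. Define
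\[
Z_{X,Y}=P-L_{e_0},\qquad P=\lambda Y+U+\lambda^{-1}sY.
\]
This function is symmetric by \eqref{eq:L}. Let $\mathcal V_p$ be the span of the $Z_{X,Y}(p)$ over $\R(\lambda^2)$.

We claim that $\mathcal V_p$ contains every real rational function $Z(\lambda)$ such that
\begin{enumerate}[label=(\alph*)]
\item $Z$ is symmetric, and has at most simple poles, located at $0,\infty,\pm1$;
\item $Z+L_e$ is regular at $\pm1$ for some $e\in\Lambda_p$;
\item $Z=\lambda Y+X-2[a,Y]+\mathcal O(\lambda^{-1})$ for some $X\in\h$ and $Y\in\f$.
\end{enumerate}
Indeed, $Z+L_e=\lambda Y+U+\lambda^{-1}Y'$, and symmetry forces $Y'=sY$ and $v=U_\m$. So $Z=Z_{X,Y}-L_{(0,n)}$ with $n\in\nu_p$. The last term is an even multiple of $Z_{0,n}=(\lambda-\lambda^{-1})n$.

\emph{Step 2: the curvature lies in $\mathcal V$.} By \eqref{eq:ds} we have $d_{v_1}v_2-d_{v_2}v_1-v_{12}=2[v_1,v_2]$. Therefore $C_{12}=c_1/\lambda+c_2/\lambda^2+\dots$, where
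\begin{align*}
c_1&=-2(d_{v_1}\xi_2-d_{v_2}\xi_1-\xi_{12})=-2\big(\eta+[v_1,\xi_2]+[\xi_1,v_2]\big),\\
c_2&=-4\big([v_1,v_2]+[\xi_1,\xi_2]\big),
\end{align*}
and $\eta=\nabla_{v_1}\xi_2-\nabla_{v_2}\xi_1-\xi_{12}\in\m_p$. The operator $d_{v_1}d_{v_2}-d_{v_2}d_{v_1}-d_{v_{12}}$ vanishes. Applying it to $a$ and $b$ and using \eqref{eq:Y}, we find
\begin{equation}
c_1\in\f,\qquad(c_2)_\f=-2[a,c_1].\label{eq:c12}
\end{equation}
Hence $(\lambda-\lambda^{-1})^2C_{12}$ satisfies (a)--(c) with $e=0$, and $C_{12}\in\mathcal V_p$. We also obtain from \eqref{eq:c12} that
\begin{equation}
\la U,c_1\ra+\la Y,c_2\ra=-2\la[a,Y],c_1\ra-2\la Y,[a,c_1]\ra=0.\label{eq:res}
\end{equation}

\emph{Step 3: $\mathcal V$ is invariant.} Let $e_1$ be any section of $\Lambda$. By \eqref{eq:C},
\[
Z':=\D_{e_1}Z_{X,Y}+C_{10}=d_{v_1}P-[L_{e_1},P]-d_{v_0}L_{e_1}-L_{e_{10}}.
\]
This function satisfies (a). It satisfies (c) because its value at infinity is
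\[
-2[d_{v_1}a,Y]+2[\xi_1,Y]=2[(\xi_1)_\f,Y]\in\h.
\]
Since $P(\pm1)=U\pm2Y_\kk$, the sum $Z'+L_{e_{10}}+L_{\tilde e}$ is regular at $\pm1$, where $\tilde e=(\tilde v,\tilde\xi)\in\m_p\oplus\m_p$ is given by
\[
\tilde v=\nabla_{v_0}v_1+[v_1,U_\kk]+2[\xi_1,Y_\kk],\qquad
\tilde\xi=\nabla_{v_0}\xi_1+[\xi_1,U_\kk]+2[v_1,Y_\kk].
\]
To prove (b) we must show that $\tilde e\in\Lambda_p$. Its pairing with a section $e_2$ is
\begin{equation}
\la\tilde\xi,v_2\ra+\la\tilde v,\xi_2\ra=\Theta_{012}-\la U,[v_1,\xi_2]+[\xi_1,v_2]\ra-2\la Y,[v_1,v_2]+[\xi_1,\xi_2]\ra.\label{eq:pair}
\end{equation}
Using $\la\xi_{12},v_0\ra=-\la v_{12},\xi_0\ra$, then \eqref{eq:Theta} and $d\omega=0$, we get
\[
\la U,\eta\ra=\la v_0,\eta\ra=\Theta_{120}-\Theta_{210}=-\Theta_{012}.
\]
So \eqref{eq:pair} is one half of \eqref{eq:res}, and it vanishes. As $\Lambda_p$ is its own orthogonal complement, $\tilde e\in\Lambda_p$. Thus $Z'\in\mathcal V_p$, and Step 2 gives $\D_{e_1}Z_{X,Y}\in\mathcal V_p$.

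\emph{Step 4: the reflection matrix.} Let $\mathcal Z(\lambda)$ be the square matrix with columns $Z_{X,0}$ and $Z_{0,Y}$, where $X$ and $Y$ run over bases of $\h$ and $\f$. The leading terms show that it is invertible for large $\lambda$, uniformly on compact subsets of $\Sigma$. By Step 3, $\D_e\mathcal Z=\mathcal ZT_e$ with $T_e$ even in $\lambda$. Therefore
\[
K(\lambda)=\mathcal Z(\lambda)\mathcal Z(-\lambda)^{-1}
\]
satisfies \eqref{eq:K} for large $\lambda$, with $\pi_1=\pi_2=\ad$. In particular it satisfies \eqref{eq:transport} for a fixed base point $p_0$. The right side of \eqref{eq:transport} is holomorphic and invertible outside a finite set of $\lambda$ which does not depend on $p$. By analytic continuation, $K$ is a reflection matrix on all of $\Sigma$ for every $\lambda$ outside this set.
\end{proof}

\subsection{Boundaries without flux}

A \emph{reflective} submanifold is a connected component of the fixed point set of an involutive isometry. These submanifolds are classified in \cite{Le}, and they give the boundary conditions of \cite{MY}. Let $G_o$ be the connected isotropy group of a point $o$.

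\begin{thm}\label{thm:noflux}
A D-brane with $\omega=0$ is integrable if and only if $\Sigma$ is an open subset of
\begin{enumerate}[label=(\roman*)]
\item a reflective submanifold, or
\item an orbit $G_o\exp(\tau Z)o$, where $0\ne Z\in\m_o$, $\ad_Z^3=-\ad_Z$ and $0<\tau<\pi/2$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (i) the involution itself is a constant solution of \eqref{eq:kappa}. In case (ii) take $\alpha=s_o$ and $a=0$. The normal spaces of the orbit lie in $\f=\m_o$. Write $X\in\kk_o$ as $X_0+X_1$, with $X_0$ in the kernel and $X_1$ in the image of $\ad_Z$. At $p=\exp(\tau Z)o$ its Killing field is
\[
v=\sin^2\tau\,X_1+\sin\tau\cos\tau\,[X,Z].
\]
So the isotropy algebra of $p$ in $\kk_o$ fixes $Z$, and $b(gp)=\sin\tau\cos\tau\,\Ad_gZ$ is well defined for $g\in G_o$ near the identity. It satisfies $d_vb=v_\f$. Theorem \ref{thm:crit} and Remark \ref{rem:local} now apply.

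Conversely, let the brane be integrable with $F=0$, and write $T=T_p\Sigma$. By \eqref{eq:R}, $R$ is $+1$ on $T$ and $-1$ on $\nu_p$. Since $\Lambda$ is invariant under $\xi\to-\xi$, uniqueness gives $\kappa(-\lambda)=\kappa(\lambda)$. Hence $\kappa(\lambda)^2=1$. Differentiating at $\lambda=1$ gives $RS=-S$, so $S\in\nu_p$. Equation \eqref{eq:dR} with $v=0$ gives $[S,\nu_p]=0$.

Suppose that $S$ vanishes identically. Then \eqref{eq:dR} and $Rv=v$ give $d_vR=0$. So $R$ is a constant involution which commutes with every $s_p$, $p\in\Sigma$, and $T$ is the tangent space of the orbit of its fixed subgroup. This orbit is reflective, and we are in case (i).

Suppose now that $S\ne0$ at some point $p$. Let $\kk^\pm$ be the eigenspaces of $R$ in $\kk_p$. The involution $sR$ has eigenspaces $\g^+=\kk^+\oplus\nu_p$ and $\g^-=\kk^-\oplus T$. For $X\in\kk^+$ we have $[X,S]\in\nu_p$, and so $|[X,S]|^2=\la X,[S,[X,S]]\ra=0$. Thus $S$ is central in $\g^+$.

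The eigenspaces $\g_i$ of $\ad_S^2$ on $\g^-$ are therefore invariant under $\g^+$ and $s$. Distinct ones commute, since $\la[\g_i,\g_j],\g^+\ra=0$. Each $\g_i+[\g_i,\g_i]$ is then an $s$-invariant ideal, so there is only one eigenvalue. It is not zero, because $\g$ has no center. We conclude that $S=cZ$ with $c>0$, where $\ad_Z=0$ on $\g^+$ and $\ad_Z^2=-1$ on $\g^-$. In particular $\ad_Z$ exchanges $T$ and $\kk^-$.

The involutions $\kappa(\lambda)$ connect $R$ to $\alpha$, so $\dim\f=\dim\nu_p+\dim\kk^-=\dim\M$. Let $n$ be a normal field with $n(p)=Z$. It takes values in $\f$, hence $d_vn=\nabla_vn+[v,Z]\in\f$. By \eqref{eq:ThetaS}, the tangential part of $\nabla_vn$ is $cv/2$. Counting dimensions, we find
\[
\f=\nu_p\oplus\{\tfrac c2v-[Z,v]:v\in T\}=\exp(-\tau\,\ad_Z)\,\m_p,\qquad\cot\tau=c/2.
\]
Thus $\alpha=s_o$ with $o=\exp(-\tau Z)p$. The projection of $\h=\kk_o$ to $\m_p$ is $[Z,\kk^-]=T$, so the orbit $G_op$ has the same dimension as $\Sigma$. Since $\h$ is tangent to $\Sigma$, the set $\Sigma\cap G_op$ is open and closed in $\Sigma$. This is case (ii).
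\end{proof}

\begin{rem}
The orbits in (ii) are the symmetric submanifolds which Naitoh associated with symmetric R-spaces \cite{Na}. In a sphere they are the small hyperspheres, the compact analogues of the inclined brane of \cite{LZ}. In the principal chiral model they are the translates of the conjugacy classes of $\exp(2\tau Y)$ with $Y\neq0$ and $\ad_Y^3=-\ad_Y$.
\end{rem}

\section{Reflection matrices for the $O(N)$ model}

In this section $\M$ is the unit sphere in $\R^N$, $N\ge3$. A tangent vector $v$ at $p$ corresponds to $v\wedge p=vp^T-pv^T\in\so(N)$. The involution $s_p$ is conjugation by $\hat s=1-2pp^T$.

\subsection{A family with field dependent coupling}

\begin{prop}\label{prop:new}
Let $M\ne0$ be a real antisymmetric matrix. Suppose that $M$ has rank two, or $N=4$, or $M^2=-m^2$ is scalar. Put $\delta=-\frac14\mathrm{Tr}\,M^2$ in the first two cases and $\delta=m^2$ in the third. For $\gamma\in\R$, the boundary condition
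\begin{equation}
r\,\phi_x=M\phi_t-(\phi\cdot M\phi_t)\phi,\qquad r=\sqrt{|M\phi|^2+\gamma},\label{eq:new}
\end{equation}
is integrable on each component of the region $|M\phi|^2+\gamma>0$. A reflection matrix in the vector representation is
\begin{equation}
K(\lambda)=Y^2+2\lambda rY+\delta(1+\lambda^2)^2+2\gamma\lambda^2,\qquad Y=\lambda^2M+\hat sM\hat s.\label{eq:Knew}
\end{equation}
\end{prop}

\begin{proof}
Let first $N=4$, and identify $\R^4$ with the quaternions. Then $My=m_Ly-ym_R$, $\phi_t=V\phi$ and $\phi_x=W\phi$, where $m_L,m_R,V,W$ are imaginary. Put $u=\phi m_R\phi^{-1}$ and $\tilde u=\phi^{-1}m_L\phi$. Then \eqref{eq:new} reads
\[
rW=(m_L+u)\times V,\qquad r^2=|m_L-u|^2+\gamma.
\]
It follows that $\dot u=2V\times u$ and $\dot r=2W\cdot m_L=-2W\cdot u$. Comparing the powers of $\lambda$, we see that $k=\lambda^2m_L+\lambda r+u$ satisfies
\[
(1-\lambda^2)\dot k=(V+\lambda W)k-k(V-\lambda W).
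\]
The boundary condition is invariant under $\phi\to\phi^{-1}$, $m_L\leftrightarrow m_R$. So $\tilde k=\lambda^2m_R+\lambda r+\tilde u$ satisfies the same equation with $\tilde V=-\phi^{-1}V\phi$ and $\tilde W=-\phi^{-1}W\phi$. The Lax matrix acts by
\[
(1-\lambda^2)L_e\,y=(V+\lambda W)y-y(\tilde V+\lambda\tilde W).
\]
Therefore $y\mapsto2k\,y\,\overline{\tilde k}$ solves \eqref{eq:K}. Using $\hat sM\hat s\,y=uy-y\tilde u$ and $\delta=|m_L|^2+|m_R|^2$, this map is \eqref{eq:Knew}.

Now let $N>4$. Any point $p$ and tangent vector $v$ lie in an $M$-invariant four-dimensional subspace $\mathcal E$ with $-\frac14\mathrm{Tr}(M^2|_{\mathcal E})=\delta$. On the unit sphere of $\mathcal E$, the matrix \eqref{eq:Knew} is block diagonal. Its block on $\mathcal E$ is the solution just found. Its block on $\mathcal E^\perp$ is constant, because there $Y=(1+\lambda^2)M$, and either $M|_{\mathcal E^\perp}=0$ or $r$ is constant. Since $L_{(v,Fv)}$ acts within $\mathcal E$, equation \eqref{eq:K} holds. For $N=3$ we restrict the rank two solution with $N=4$ to an $\R^3$ containing the image of $M$; there $K$ and $L_e$ are again block diagonal.

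Finally, $\det K$ is a non-zero polynomial in $\lambda$, and by \eqref{eq:K} it is locally constant in $p$.
\end{proof}

\subsection{Classification}

\begin{thm}\label{thm:ON}
Up to $O(N)$ transformations, the integrable local boundary conditions of the $O(N)$ model are the following D-branes, restricted to connected open subsets.
\begin{enumerate}[label=(\roman*)]
\item A great sphere of any dimension $0,\dots,N-1$, or a small sphere of dimension $N-2$, with $\omega=0$.
\item A great two-sphere, or for $N=4$ a small two-sphere, with $\omega$ a constant multiple of the area form.
\item The boundary conditions of Proposition \ref{prop:new}.
\item For $N=3$ and $c,\gamma\in\R$, the region $(\phi_3-c)^2<\gamma$ with
\[
\phi_x=\frac{\phi_3-c}{\sqrt{\gamma-(\phi_3-c)^2}}\;\phi\times\phi_t.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let the boundary condition be integrable, with $\alpha,a,b$ as in Theorem \ref{thm:sym}.

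\emph{Step 1: the involution.} The automorphism $R$ is determined by its orthogonal action on $\m_p$, so it is a conjugation by an element of $O(N)$. Since $\kappa(\lambda)$ connects $R$ to $\alpha$, also $\alpha=\Ad_A$ with $A\in O(N)$. Clearly $A^2=\pm1$.

If $A^2=-1$, then $\h=\mathfrak u(N/2)$ is transitive and $\Sigma$ is open. The isotropy algebra has only one invariant two-form on $\R\oplus\C^{N/2-1}$ up to scale. So $\omega$ is a constant multiple of $(v,w)\mapsto Av\cdot w$, and the brane is of type (i) or (iii).

Let $A^2=1$. Then $\R^N=V_1\oplus V_2$ and $\h=\so(V_1)\oplus\so(V_2)$; we put $N_i=\dim V_i$. If $\Sigma$ lies in one $V_i$, it is open in the unit sphere of $V_i$. The invariant form $\omega$ then vanishes or is a multiple of the area form of a two-sphere. This gives (i) or (ii).

Otherwise $\Sigma$ contains a point
\[
p=\rho\,\epsilon_1+\sigma\epsilon_2,\qquad\rho=\cos\vartheta>0,\quad\sigma=\sin\vartheta>0,
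\]
with unit vectors $\epsilon_i\in V_i$. The nearby orbits of $\h$ are the hypersurfaces of constant $\vartheta$. So $\Sigma$ is either open in one such orbit or open in $\M$.

\emph{Step 2: the equations along the orbits.} Let a prime denote $d/d\vartheta$. Put $q=p'=-\sigma\epsilon_1+\rho\epsilon_2$ and $T_i=V_i\cap\epsilon_i^\perp$. We identify $\f$ with $V_1\otimes V_2$ and write $E=\epsilon_1\otimes\epsilon_2$. A tangent vector $w=w_1+w_2$, $w_i\in V_i$, has
\[
w_\h=\rho\,w_1\wedge\epsilon_1+\sigma\,w_2\wedge\epsilon_2,\qquad w_\f=\sigma\,w_1\otimes\epsilon_2-\rho\,\epsilon_1\otimes w_2.
\]
In particular $q_\h=0$ and $q_\f=-E$.

The objects $a$, $b$ and $F$ are invariant under the isotropy algebra $\so(T_1)\oplus\so(T_2)$. Hence
\[
a=a_1J_1+a_2J_2,
\]
where $J_i$ is the rotation generator of $V_i$ if $N_i=2$, and $J_i=\epsilon_i\times$ if $N_i=3$. For other $N_i$ we set $J_i=0$ and $a_i=0$. Let $\beta$ be the component of $b$ along $E$. By equivariance, $a_i$ and $\beta$ depend locally only on $\vartheta$.

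Let $N_1\ge3$. Then $F$ preserves $T_1$ and equals $f_1J_1$ there, and $b\in\epsilon_1\otimes V_2$. For $v\in T_1$ we have $d_v\epsilon_1=v/\rho$. If $N_1=3$, the first equation in \eqref{eq:Y} gives $f_1=-a_1/\rho^2$. The $v\otimes\epsilon_2$ component of the second one, and the same computation for $T_2$, then give
\begin{align}
\beta&=\rho\sigma+2a_1^2\sigma/\rho&&\text{if }N_1\ge3,\label{eq:A1}\\
\beta&=-\rho\sigma-2a_2^2\rho/\sigma&&\text{if }N_2\ge3.\label{eq:A2}
\end{align}

Let $N_1=2$ and $t_1=J_1\epsilon_1$. On equivariant functions $d_{t_1}$ acts as $J_1/\rho$. Thus $(Ft_1)_\h=d_{t_1}a=0$, which means $Ft_1=-f_1q$. The second equation in \eqref{eq:Y} becomes
\[
J_1b/\rho=\sigma J_1E+2f_1(a_1J_1+a_2J_2)E.
\]
Solving for $b$, and doing the same for $t_2=J_2\epsilon_2$, we get
\begin{align}
b&=(\rho\sigma+2\rho f_1a_1)E-2\rho f_1a_2J_1J_2E&&\text{if }N_1=2,\label{eq:B1}\\
b&=(-\rho\sigma+2\sigma f_2a_2)E-2\sigma f_2a_1J_1J_2E&&\text{if }N_2=2.\label{eq:B2}
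\end{align}

If $\Sigma$ is a hypersurface, then $q$ is normal, so $f_i=0$ in \eqref{eq:B1} and \eqref{eq:B2}. Equations \eqref{eq:A1}--\eqref{eq:B2} give $\beta>0$ when $N_1\ge2$, and $\beta<0$ when $N_2\ge2$. So one $N_i$ equals $1$, and $\Sigma$ lies in a small hypersphere. Invariance of $\omega$ gives (i) or (ii).

\emph{Step 3: open branes.} Now $q$ is tangent, and $Fq=\sum f_it_i$, summed over the $i$ with $N_i=2$. The equation $d_qa=(Fq)_\h$ says that $a_1'=\rho f_1$ if $N_1=2$, that $a_2'=\sigma f_2$ if $N_2=2$, and that $a_i$ is constant otherwise. The $E$ component of the equation for $d_qb$ is
\begin{equation}
\beta'=-1-\frac\sigma\rho(a_1^2)'+\frac\rho\sigma(a_2^2)'.\label{eq:Cq}
\end{equation}
Up to exchanging $V_1$ and $V_2$ there are four cases. When $N_i=2$, let $\chi_i$ be the polar angle in $V_i$.

If $N_1,N_2\ge3$, then \eqref{eq:A1} contradicts \eqref{eq:A2}.

If $N_1\ge3$ and $N_2=1$, then \eqref{eq:A1} gives $\beta'=\rho^2-\sigma^2+2a_1^2/\rho^2>-1$. This contradicts \eqref{eq:Cq}.

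If $N_1=2$ and $N_2\ne2$, put $y=a_1^2$. By \eqref{eq:B1}, $\beta=\rho\sigma+y'$, and \eqref{eq:Cq} becomes $(y'/\rho)'=-2\rho$. Its solution is
\begin{equation}
a_1^2=\gamma_0-(\sigma-c)^2,\qquad\beta=\rho(2c-\sigma).\label{eq:sol}
\end{equation}
For $N_2=1$ we have $\omega=da_1\wedge d\chi_1$, which is (iv) with $\gamma=\gamma_0$; here we set $r=a_1$. For $N_2\ge3$, equation \eqref{eq:A2} gives $a_2^2=-c\sigma$ on an interval, so $c=a_2=0$. Again $\omega=da_1\wedge d\chi_1$. With $r=a_1$ we obtain
\[
r^2=\rho^2+\gamma_0-1,\qquad r\omega=\rho\,d\rho\wedge d\chi_1.
\]
This is (iii) with $M=J_1$.

If $N_1=N_2=2$, then \eqref{eq:B1} and \eqref{eq:B2} give
\[
a_1'a_2=a_2'a_1,\qquad(a_1^2-a_2^2)'=(\rho^2)'.
\]
Near a point where $a\ne0$, the vector $(a_1,a_2)$ has constant direction, and $a_1^2\neq a_2^2$. So we can write $(a_1,a_2)=r\,(m_1,-m_2)/(m_1^2-m_2^2)$ with constant $m_i$. Using $\omega=da_1\wedge d\chi_1+da_2\wedge d\chi_2$, we find
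\[
r^2=(m_1^2-m_2^2)\rho^2+\mathrm{const},\qquad r\omega=m_1\rho\,d\rho\wedge d\chi_1+m_2\sigma\,d\sigma\wedge d\chi_2.
\]
This is (iii) with $M=m_1J_1+m_2J_2$.

\emph{Step 4: from local to global.} For open $\Sigma$, equation \eqref{eq:R} gives $F=(R+1)^{-1}(R-1)$ on $\m_p$. So \eqref{eq:kappa} expresses all first derivatives of the finitely many coefficients of $Q\kappa$ as analytic functions of $p$ and of these coefficients. Hence $\kappa$, $a$ and $\omega$ are real analytic. In Step 3, $r$ is a fixed linear function of $a$, so the formulas for $r^2$ and $r\omega$ hold on all of $\Sigma$.

A zero of $r$ would be a local minimum of $r^2$ with Hessian of rank at most one. None of the functions $r^2$ above has such a point. Thus $r$ has constant sign. We make it positive by $M\to-M$ in (iii), or by a reflection in (iv).

\emph{Step 5: existence.} Case (i) follows from Theorem \ref{thm:noflux}, and case (iii) from Proposition \ref{prop:new}. For the other two we use Theorem \ref{thm:crit}.

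In (ii) take $N_1=3$, $a=a_1J_1$ with constant $a_1$, and $b=\beta E$ with $\beta$ from \eqref{eq:A1}. For a great sphere this means $\sigma=0$ and $b=0$. The tangential equations are those solved in Step 2. The normal ones hold because $\nu_p\subseteq\f$ and $J_1\epsilon_1=0$.

In (iv) take $N_1=2$, $N_2=1$, $\sigma=p_3$ of either sign, and $a=a_1J_1$, $b=\beta E$ from \eqref{eq:sol}. These maps are smooth on the region in question. Away from the poles, \eqref{eq:Y} consists of exactly $a_1'=\rho f_1$, \eqref{eq:B1} and \eqref{eq:Cq} with $a_2=0$. At the poles it holds by continuity.
\end{proof}

\begin{rem}
The great two-sphere with flux was found for $N=6$ in \cite{LZ}. Small two-spheres in $S^3$ are studied, in the presence of a Wess--Zumino term, in \cite{CD,BS}. The case of scalar $M^2$ in (iii) is the $\mathfrak u(N/2)$ symmetric solution of \cite{G18}. In the remaining cases of (iii), and in (iv), the residual symmetry is $\so(2)\oplus\so(N-2)$ and it is not transitive on $\Sigma$. These families have one essential parameter for $N\ge5$ and two for $N=3,4$. For large $\gamma$ they are smooth on the whole sphere.
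\end{rem}

\begin{cor}
The boundary condition $\phi_x=M\phi_t-(\phi\cdot M\phi_t)\phi$ with a constant antisymmetric matrix $M$ is integrable if and only if $M^2$ is scalar.
\end{cor}

\begin{proof}
Scalar $M^2$ is covered by (i) and (iii). Conversely, let the condition be integrable with $M\neq0$. For $N=3$ the flux is a non-zero linear function times the area form, which does not occur in Theorem \ref{thm:ON}. For $N\ge4$ the condition must be of type (iii), with some matrix $\tilde M$. Thus $r\,Mv\cdot w=\tilde Mv\cdot w$ for all $v,w\perp p$. Differentiating in a tangent direction $z\perp v,w$ gives $(d_zr)\,\tilde Mv\cdot w=0$. For generic $p$ and $z$ we can choose $v,w$ with $\tilde Mv\cdot w\neq0$, so $r$ is constant. Then $\tilde M^2$ is scalar and $M=\tilde M/r$.
\end{proof}

This decides the entries on zero curvature representations marked as open in Table 1 of \cite{G18}; the ``if'' part is proved in that paper.

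\section{Conclusion}

We have shown that, on a compact irreducible symmetric space, a local boundary condition has a reflection matrix exactly when it is a D-brane on which \eqref{eq:Y} can be solved. The residual symmetry is then the fixed algebra of an involution. We solved these equations for every target in the absence of flux, and completely for the $O(N)$ model. For other targets with flux, Theorem \ref{thm:crit} is a criterion and not yet an explicit list.

Integrability has meant Definition \ref{def:int} throughout. We have not studied the Poisson brackets of the charges, or boundaries with their own degrees of freedom. Compactness was used to exclude real poles of $\kappa$, so anti-de Sitter targets need a separate analysis. The rank two family \eqref{eq:new} has the same symmetry algebra and number of parameters as the $O(2)\times O(N-2)$ symmetric quantum reflection matrix of \cite{Mo}. Whether that matrix is its quantization remains open.

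\begin{thebibliography}{99}

\bibitem{ABGKP} I.~Aniceto, Z.~Bajnok, T.~Gombor, M.~Kim and L.~Palla, On integrable boundaries in the 2 dimensional $O(N)$ $\sigma$-models, arXiv:1706.05221.

\bibitem{BS} D.~Bonomi and V.~Schomerus, Integrable AdS$_2$ branes in mixed flux AdS$_3$, arXiv:2611.10120.

\bibitem{CD} J.~Cabello Gil and S.~Driezen, Analytic approach to boundary integrability with application to mixed-flux $AdS_3\times S^3$, arXiv:2601.09935.

\bibitem{CS} E.~Corrigan and Z.-M.~Sheng, Classical integrability of the $O(N)$ nonlinear sigma model on a half-line, \emph{Int. J. Mod. Phys. A} 12 (1997) 2825.

\bibitem{DO} A.~Dekel and Y.~Oz, Integrability of Green-Schwarz sigma models with boundaries, \emph{JHEP} 08 (2011) 004.

\bibitem{DMS} G.~W.~Delius, N.~J.~MacKay and B.~J.~Short, Boundary remnant of Yangian symmetry and the structure of rational reflection matrices, \emph{Phys. Lett. B} 522 (2001) 335.

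\bibitem{EF} H.~Eichenherr and M.~Forger, On the dual symmetry of the non-linear sigma models, \emph{Nucl. Phys. B} 155 (1979) 381.

\bibitem{G18} T.~Gombor, New boundary monodromy matrices for classical sigma models, arXiv:1805.03034.

\bibitem{G19} T.~Gombor, On the classification of rational K-matrices, arXiv:1904.03044.

\bibitem{Le} D.~S.~P.~Leung, On the classification of reflective submanifolds of Riemannian symmetric spaces, \emph{Indiana Univ. Math. J.} 24 (1974) 327.

\bibitem{LZ} G.~Linardopoulos and K.~Zarembo, String integrability of defect CFT and dynamical reflection matrices, \emph{JHEP} 05 (2021) 203.

\bibitem{MS} N.~J.~MacKay and B.~J.~Short, Boundary scattering, symmetric spaces and the principal chiral model on the half-line, \emph{Commun. Math. Phys.} 233 (2003) 313.

\bibitem{MY} N.~J.~MacKay and C.~A.~S.~Young, Classically integrable boundary conditions for symmetric-space sigma models, arXiv:hep-th/0402182.

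\bibitem{MV} N.~Mann and S.~E.~V\'azquez, Classical open string integrability, \emph{JHEP} 04 (2007) 065.

\bibitem{Mo} M.~Moriconi, Integrable boundary conditions and reflection matrices for the $O(N)$ nonlinear sigma model, \emph{Nucl. Phys. B} 619 (2001) 396.

\bibitem{Na} H.~Naitoh, Symmetric submanifolds of compact symmetric spaces, \emph{Tsukuba J. Math.} 10 (1986) 215.

\bibitem{Sk} E.~K.~Sklyanin, Boundary conditions for integrable quantum systems, \emph{J. Phys. A} 21 (1988) 2375.

\end{thebibliography}

\end{document}
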